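\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Newton--Raphson from a Flat Start Decides Load-Flow Solvability in Radial Distribution Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the textbook Newton--Raphson method, in polar coordinates, undamped and started flat, converges if and only if the AC load-flow problem has a solution. The result holds for radial networks with $PQ$ buses, arbitrary $R/X$ ratios and shunt capacitors below resonance, under an explicit condition that restricts reverse power flow but not consumption. After the first step, the voltage magnitudes decrease monotonically to those of the highest-voltage solution. If there is no solution, a simple test fails after finitely many steps and certifies this fact. For feeders that supply consumers, feasibility under a given lower voltage limit is decided up to a relative load error $\varepsilon$ in $O(\log(1/\varepsilon))$ steps of linear cost. The number of steps is independent of the size of the network and of the distance to voltage collapse.
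\end{abstract}

\begin{IEEEkeywords}
load flow solution, Newton--Raphson method, global convergence, existence and uniqueness, distribution networks.
\end{IEEEkeywords}

\section*{Nomenclature}
\noindent\begin{tabular}{@{}rp{5.9cm}}
$i$, $T_j$ & Parent of bus $j$; subtree rooted at $j$.\\
$v_j=E_je^{\ii\theta_j}$ & Voltage of bus $j$, with $\ii^2=-1$.\\
$s_j$, $b_j$ & Power injection and shunt susceptance.\\
$z_j$ & Impedance of line $j$, which joins $i$ to $j$.\\
$t_j$ & Voltage ratio $v_j/v_i$.\\
$V_j$, $W_j$ & Variables standing for $|v_j|^2$ and $v_j\bar v_i$.\\
$S'_j$, $S_j$ & Power sent into and received from line $j$.\\
$\ip{a}{b}$ & $\Re(a\bar b)$, for $a,b\in\mathbb C$.\\
$a^+$, $a^-$ & $\max(a,0)$ and $\max(-a,0)$.
\end{tabular}

\section{Introduction}
\IEEEPARstart{G}{iven} a set of power injections, a grid controller needs to know whether an acceptable voltage profile exists, which one it is, and how to compute it in real time. Wang, Bernstein, Le Boudec and Paolone \cite{Wang} answer these questions when the injections satisfy an explicit norm bound. When the bound fails, their test is silent.

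In practice one then runs the Newton--Raphson method \cite{Tinney} from a flat start. Its known guarantees for AC networks are local, and its basins of attraction can be fractal \cite{Thorp}. It is also commonly regarded as unreliable on radial networks with heavy load or high $R/X$ ratios \cite{Delitroz}. A failed run is therefore ambiguous: either there is no solution, or the method has missed it \cite{DMS}.

We remove this ambiguity for a large class of radial networks, which includes every feeder whose loads consume active and reactive power. On this class the unmodified method finds the highest-voltage solution whenever any solution exists, even at the loadability limit. Otherwise it produces a certificate of insolvability. We also bound the number of steps independently of the number of buses. To our knowledge, this is the first global convergence theorem for the standard method on AC networks with arbitrary $R/X$ ratios.

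Section~\ref{sec:soa} discusses earlier work, and Section~\ref{sec:pb} reformulates the Newton step. The two theorems are stated in Section~\ref{sec:res} and proved in Sections~\ref{sec:p1} and~\ref{sec:p2}. Examples and conclusions follow in Sections~\ref{sec:num} and~\ref{sec:conc}.

\section{Related Work}\label{sec:soa}
Fixed point arguments give sufficient conditions for solvability \cite{Bolo,Wang}, which were later extended to multiphase networks \cite{Bernstein} and sharpened \cite{Cui}. Uniqueness in radial networks was studied in \cite{Chiang}. The closest exact result is due to Dvijotham, Mallada and Simpson-Porco \cite{DMS}. For radial networks with a common $R/X$ ratio and no shunts, they show that a special fixed point iteration and two convex programs succeed exactly when a solution exists.

We use the variables of \cite{Exposito,Jabr}, which are equivalent to those of the DistFlow model \cite{Baran}. The idea that a restriction on reverse flow makes line losses act monotonically comes from the literature on exact conic relaxations \cite{Gan,Huang}. The related $M$-matrix structure of the DistFlow Jacobian, and the role of regular subtrees, appear in \cite{Aolaritei,Dai}. These works concern solutions and optimizers, not Newton iterates.

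Newton's method has been analyzed for DC grids by means of the Kantorovich theorem \cite{Garces}. It is known to converge monotonically for Riccati equations \cite{Kleinman}, for dynamic programming, where it is policy iteration \cite{Puterman}, and for positive polynomial systems \cite{EY,EKL}. We borrow the policy iteration viewpoint. Those theorems do not apply to the polar equations, because Newton's method is not invariant under nonlinear changes of variables. The main new step is to show that the polar update, although it is not an exact policy update, preserves the required sign structure.

\section{The Load Flow Problem}\label{sec:pb}
Consider the positive-sequence model of a tree with slack bus $0$, where $v_0=1$, and $PQ$ buses $1,\dots,N$. Line $j$ joins bus $j$ to its parent, which we always call $i$. We assume $\Re z_j\ge0$ and $\Im z_j>0$. Bus $j$ has shunt admittance $\ii b_j$ with $b_j\ge0$, which models capacitor banks and line charging. If $\chi_j$ is the total reactance between buses $0$ and $j$, we require
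\begin{equation}\label{eq:shunt}
2\textstyle\sum_j b_j\chi_j<1 .
\end{equation}
With $Y$ the admittance matrix, a \emph{solution} is a vector $v$ with nonzero entries such that
\begin{equation}\label{eq:lf}
s_j=v_j\overline{(Yv)_j},\qquad j=1,\dots,N.
\end{equation}
The \emph{Newton--Raphson iteration} is Newton's method with full steps, applied to the real and imaginary parts of \eqref{eq:lf} in the unknowns $(E_j,\theta_j)$ and started at $E_j=1$, $\theta_j=0$. Step $k\ge0$ leads from $v^{(k)}$ to $v^{(k+1)}$. Arithmetic is exact.

A \emph{state} is a family $X=(V_j,W_j)_{j=1}^N$ with $V_j\in\mathbb R$ and $W_j\in\mathbb C$. We set $V_0=1$. A voltage vector defines the state $X(v)=(|v_j|^2,v_j\bar v_i)_j$. For any state, put
\begin{align*}
S_j&=(W_j-V_j)/\bar z_j, & L_j&=V_i+V_j-2\Re W_j,\\
S'_j&=(V_i-\overline W_j)/\bar z_j, & D_j&=|W_j|^2-V_iV_j.
\end{align*}
Dropping the line index where no confusion arises, we have
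\begin{align}
\bar zS'&=\bar zS+L, & V_i-V_j&=2\ip{S}{z}+L,\label{eq:line}\\
|zS|^2&=V_jL+D, & |zS'|^2&=V_iL+D.\label{eq:flow}
\end{align}
The state is \emph{balanced} if, at every bus,
\begin{equation}\label{eq:bal}
S_j+s_j+\ii b_jV_j=\textstyle\sum_{l\text{ child of }j}S'_l .
\end{equation}
Equation \eqref{eq:lf} says that $X(v)$ is balanced. Solving \eqref{eq:bal} and \eqref{eq:line} from the leaves shows that a balanced state is an affine function of its components $V_j$.

A balanced state is \emph{relaxed} if $V_j>0$ and $D_j\le0$ for all $j$. Relaxed states form a convex set that contains $X(v)$ for every solution $v$. For $t\in\mathbb C^N$ define
\begin{align}
C_t(X)_j&=V_j+|t_j|^2V_i-2\Re(\bar t_jW_j)\nonumber\\
&=L-2\Re\big((1-t_j)\bar zS'\big)+|1-t_j|^2V_i\label{eq:C1}\\
&=V_i\,|t_j-W/V_i|^2-D/V_i ,\label{eq:C2}
\end{align}
the last form for $V_i\ne0$. Thus $C_t(X)\ge0$ componentwise for every relaxed state and every $t$.

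A \emph{variation} $\delta$ is the difference of two balanced states, so $\delta V_0=0$. Write $w_j=-\delta V_j$, $\sigma=C_t(\delta)$, $p=\bar z\,\delta S$ and $p'=\bar z\,\delta S'$. On each line,
\begin{align}
(2\Re t-1)w_j&=\sigma_j+|t|^2w_i+2\Re(\bar tp),\label{eq:w}\\
p'&=p+\delta L=w_j-w_i-\bar p.\label{eq:pp}
\end{align}
Given $\sigma$, we eliminate from the leaves and obtain
\[
\delta S_j=A_j+B_jw_j,\qquad \delta S'_j=A'_j+B'_jw_i .
\]
Here $A_j=\sum_lA'_l$ and $B_j=\ii b_j+\sum_lB'_l$, with sums over the children of $j$. Equation \eqref{eq:w} becomes
\begin{align}
\pi_jw_j&=\sigma_j+|t_j|^2w_i+2\Re(\bar t_j\bar z_jA_j),\label{eq:piv}\\
\pi_j&=2\Re t_j-1-2\Re(\bar t_j\bar z_jB_j).\label{eq:pi}
\end{align}
If $\pi_j\ne0$, then \eqref{eq:pp} determines $A'_j$ and gives
\begin{equation}\label{eq:B}
B'_j=\big[(1-z_j\overline B_j)|t_j|^2/\pi_j-1\big]/\bar z_j .
\end{equation}
The \emph{pivot} $\pi_j$ depends on $t$ only through its entries on $T_j$. We call $t$ \emph{regular} if $\Re t_j>1/2$ and $\pi_j>0$ for all $j$. By the Appendix, $t=(1,\dots,1)$ is regular.

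Let $t^{(k)}_j=v^{(k)}_j/v^{(k)}_i$. We describe step $k$ by
\[
\beta_j=\delta E_j/E_j,\quad \varphi_j=\delta\theta_j-\delta\theta_i,\quad m_j=1+\beta_i+\beta_j,
\]
with $\beta_0=0$. Unmarked values of $E$, $\theta$ and $v$ refer to the start of the step.

\begin{prop}\label{prop:step}
Suppose that all $E_j>0$ and that $t^{(k)}$ is regular. Then the Jacobian at $v^{(k)}$ is nonsingular, and exactly one balanced state $X^{(k+1)}$ satisfies $C_{t^{(k)}}(X^{(k+1)})=0$. It is related to the Newton step by
\begin{equation}\label{eq:step}
V^{(k+1)}_j=E_j^2(1+2\beta_j),\quad W^{(k+1)}_j=v_j\bar v_i(m_j+\ii\varphi_j).
\end{equation}
\end{prop}
\begin{proof}
The right sides of \eqref{eq:step} form the first-order expansion of $X(v)$. They map $(\beta,\varphi)\in\mathbb R^{2N}$ injectively into the affine space $\{C_{t^{(k)}}=0\}$, and hence onto it, since that space has dimension $2N$. As \eqref{eq:bal} is affine in $X$, the Newton equations say that this expansion is balanced. They form a square linear system, and the elimination above shows that its homogeneous version has only the zero solution.
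\end{proof}

For $k=0$ the condition reads $L=0$. Hence $X^{(1)}$ is the lossless LinDistFlow state \cite{Baran}. We denote its squared voltages by $\hat V_j$ and its flows by $\hat S_j$. Without shunts, $\hat S_j=-\sum_{l\in T_j}s_l$.

\section{Main Result}\label{sec:res}
\subsection{Main Theorem}
Let $K_j\subset\mathbb C$ be the closed convex cone generated by the impedances $z_l$, $l\in T_j$, together with $\ii$ if $T_j$ contains a shunt. Any two nonzero elements of $K_j$ have a positive inner product. Line $j$ is \emph{forward} if every line $l$ on the path from bus $0$ to bus $j$, including $j$, satisfies
\[
\ip{\hat S_l}{\zeta}\ge0\quad\text{for all }\zeta\in K_l .
\]

\begin{ass}\label{ass}
If line $j$ is not forward, then $K_j$ is a half-line, $|\Im(\bar z_j\hat S_j)|\le1$, and $\hat V_j\le7/4$.
\end{ass}

The assumption can be checked in $O(N)$ operations. It holds in the following cases.
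\begin{itemize}
\item All lossless flows have nonnegative active and reactive parts. The impedances and the load level are then arbitrary, and local generation and capacitors are allowed.
\item The lines have a common $R/X$ ratio and there are no shunts. The injections may have any sign, provided that the lossless model predicts line angles of at most one radian and voltages of at most $1.32$ p.u.
\item A forward trunk supplies laterals of the second kind, each with its own $R/X$ ratio. The laterals may export power.
\end{itemize}

We say that step $k$ \emph{passes} if
\begin{itemize}
\item[(T1)] $t^{(k)}$ is regular;
\item[(T2)] $\beta_j>-1/2$, that is, $V^{(k+1)}_j>0$, for all $j$;
\item[(T3)] $|\varphi_j|\le1$ for all $j$.
\end{itemize}
These tests only observe the iteration and do not alter it.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the following are equivalent.
\begin{enumerate}
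\item[(i)] The load-flow problem has a solution.
\item[(ii)] There is a relaxed state.
\item[(iii)] Every step of the Newton--Raphson iteration passes.
\item[(iv)] The iteration is well defined and converges to a vector $v^*$ with nonzero entries.
\end{enumerate}
In this case $v^*$ is a solution, and $|v_j^*|^2\ge\tilde V_j$ for every relaxed state $\tilde X$ and every $j$. In particular, $v^*$ has the highest voltage at every bus among all solutions. No other solution has a regular vector of voltage ratios. For $k\ge1$, the magnitudes $|v_j^{(k)}|$ are nonincreasing and
\begin{equation}\label{eq:mono}
|v^*_j|^2\le V^{(k+1)}_j\le V_j^{(k)}\le|v_j^{(k)}|^2 .
\end{equation}
\end{thm}

Thus a single failed step proves that no solution exists, and every unsolvable instance has such a step.

\subsection{Comparison with Existing Results}
Condition (iii) is necessary as well as sufficient. Under Assumption~\ref{ass} it therefore holds whenever any of the conditions in \cite{Bolo,Wang,Bernstein,Cui} holds, and it continues to hold up to the true solvability boundary. Those conditions also apply to meshed networks, which we do not treat.

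Compared with \cite{DMS}, Theorem~\ref{thm:main} allows mixed $R/X$ ratios and capacitors, and it concerns the solver in everyday use. The algorithms of \cite{DMS} do not need the two numerical bounds in Assumption~\ref{ass}. Section~\ref{sec:fail} shows that these bounds cannot simply be dropped for Newton--Raphson.

The equivalence of (i) and (ii) is close to known exactness results \cite{Gan,Huang}. Our contribution is the equivalence with (iii) and (iv), and the bound that follows.

\subsection{Computational Complexity}
A step and its tests take one backward and one forward sweep, hence $O(N)$ operations. To bound the number of steps, suppose that all lines are forward and that $\hat S_j\ne0$ for all $j$. Put
\[
\kappa=\max_j\frac{1}{|\hat S_j|}\sum_{l\in T_j}(|s_l|+b_l),\qquad
s(\lambda)=\lambda s+(\lambda-1)\ii b .
\]
The loading factor $\lambda$ scales the net injections at nominal voltage. Suppose, for example, that there are no shunts and that $\Re s_j,\Im s_j\le0$ at all buses. Then $s(\lambda)=\lambda s$, and $\kappa\le\sqrt2$ once unloaded subtrees are deleted.

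\begin{thm}\label{thm:rate}
In this setting, let $0<\nu\le1$, $0<\varepsilon<1$, and let $k\ge1$ satisfy
\begin{equation}\label{eq:k}
k\ge\frac{108}{\nu^6}\,\ln\frac{(6\kappa)^4}{\nu^{10}\varepsilon}.
\end{equation}
If steps $0,\dots,2k$ pass and $V_j^{(2k+1)}\ge\nu^2$ for all $j$, then the injections $s(1-\varepsilon)$ admit a solution with $|v_j|^2\ge V_j^{(2k+1)}$ for all $j$.
\end{thm}

\begin{cor}\label{cor}
After at most $2k+1$ steps, the iteration certifies either that $s$ has no solution with all $|v_j|\ge\nu$, or that $s(1-\varepsilon)$ has one. If $s$ has such a solution and $s(\lambda)$ is solvable for some $\lambda>1$, then
\[
|v_j^*|^2\le V_j^{(2k+1)}\le\Big(1+\frac{\varepsilon}{\lambda-1}\Big)|v_j^*|^2 .
\]
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:mono} and Theorem~\ref{thm:rate}. For the second, combine the states of the solutions for $s(1-\varepsilon)$ and $s(\lambda)$, with weights proportional to $\lambda-1$ and $\varepsilon$. The result is a relaxed state for $s$, so Theorem~\ref{thm:main} applies to it.
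\end{proof}

The constants in \eqref{eq:k} are far from optimal, but the order $\ln(1/\varepsilon)$ is optimal. For a single line without shunt and with $\bar zs=-1/4$, one finds $V^{(k)}=1/4+2^{-k-1}$, whereas the highest voltage for $s(1-\varepsilon)$ is $(1+\sqrt\varepsilon)/2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}
For a variation, write $\delta\succeq0$ if $\delta S_j,\delta S'_j\in K_j$ on all lines and $\delta L_j\ge0$ on forward lines. Write $X\preceq X'$ if $X'-X\succeq0$. Since $w_j-w_i=\Re(p+p')$ by \eqref{eq:pp}, $X\preceq X'$ implies $V\ge V'$. We call $t$ \emph{admissible} if, on every forward line,
\begin{equation}\label{eq:adm}
\Re\big((1-t_j)\bar z_j\zeta\big)\ge0\quad\text{for all }\zeta\in K_j .
\end{equation}
We prove a comparison principle for admissible $t$, and then show that the Newton iterates remain admissible.

\subsection{Proof of a comparison principle}
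\begin{lem}\label{lem:comp}
Let $t$ be admissible, and let $\delta$ be a variation with $\sigma=C_t(\delta)\ge0$.
\begin{enumerate}
\item[(a)] If $t$ is regular, then $\delta\succeq0$.
\item[(b)] Suppose that $\delta\succeq0$, and that there is a regular $t^\circ$ such that $\sigma_j>0$ whenever $t_j\ne t^\circ_j$. Then $t$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
We use the identities
\begin{align}
\Re(\bar tp)&=(2\Re t-1)\Re p+\Re((1-t)p),\label{eq:a}\\
(2\Re t-1)\,\delta L&=\sigma_j+|1-t|^2w_i+2\Re((1-t)p),\label{eq:b}\\
(2\Re t-1)\,p'&=\sigma_j+|1-t|^2w_i+p\quad(p\text{ real}).\label{eq:c}
\end{align}
The first is immediate, and the others follow from \eqref{eq:w} and \eqref{eq:pp}. On a line that is not forward, $\bar z_jK_j=[0,\infty)$. By this fact, or by \eqref{eq:adm} and \eqref{eq:a} on a forward line,
\begin{equation}\label{eq:pos}
\Re t_j>\tfrac12,\ \ \zeta\in K_j\setminus\{0\}\ \Longrightarrow\ \Re(\bar t_j\bar z_j\zeta)>0 .
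\end{equation}

Call $j$ \emph{good} if $\Re t_l>1/2$ and $\pi_l>0$ for all $l\in T_j$. We claim that for good $j$ we have $A'_j,B'_j\in K_j$, and $A'_j\ne0$ unless $\sigma$ vanishes on $T_j$.

Assume the claim for the children of $j$. Then $A_j,B_j\in K_j$, and $A_j\ne0$ unless $\sigma$ vanishes on $T_j\setminus\{j\}$. Solve the equations on $T_j$ with an arbitrary parameter $w_i\ge0$. By \eqref{eq:piv} and \eqref{eq:pos}, $w_j\ge0$, so $\delta S_j\in K_j$. On a forward line \eqref{eq:b} gives $\delta L\ge0$, and on any other line \eqref{eq:c} gives $p'\ge0$. In both cases $\delta S'_j\in K_j$, and $\delta S'_j\ne0$ if $\sigma_j>0$ or $A_j\ne0$. Taking $w_i=0$ and $w_i\to\infty$ proves the claim.

In case (a) all buses are good. The same computation, carried out from the root with $w_0=0$, gives $\delta\succeq0$.

In case (b), assume inductively that the children of $j$ are good. If $t=t^\circ$ on $T_j$, then $j$ is good. Otherwise $\sigma_j>0$ or $A_j\ne0$. We have $\Re t_j>1/2$: either $t_j=t_j^\circ$, or $\sigma_j>0$ and this follows from \eqref{eq:b} or \eqref{eq:c}, because $\delta\succeq0$. By \eqref{eq:pos} the right side of \eqref{eq:piv} is positive. As $w_j\ge0$, we get $\pi_j>0$.
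\end{proof}

\subsection{Proof of monotonicity}
For a given line and a step satisfying (T1) and (T2), put
\[
r=E_j/E_i,\qquad\vartheta=\theta_j-\theta_i,\qquad\rho=\frac{1+\beta_j}{1+\beta_i}.
\]
Then $t^{(k)}=re^{\ii\vartheta}$ and $t^{(k+1)}=r\rho e^{\ii(\vartheta+\varphi)}$. Direct expansion gives
\begin{gather}
(1+2\beta_j)+\rho^2(1+2\beta_i)=2\rho m-(1-\rho)^2,\label{eq:id}\\
D^{(k+1)}=E_i^2E_j^2\big((\beta_i-\beta_j)^2+\varphi^2\big).\label{eq:D}
\end{gather}
Define $\Delta^{(k)}=-C_{t^{(k+1)}}(X^{(k+1)})$.

\begin{lem}\label{lem:imp}
If step $k$ passes and $m_j\le7/4$, then $\Delta_j^{(k)}\ge0$, with equality only if $t_j^{(k+1)}=t_j^{(k)}$. If also $\beta_i,\beta_j\le0$, then $\Delta_j^{(k)}\ge D_j^{(k+1)}/(3E_i^2)$.
\end{lem}
\begin{proof}
By \eqref{eq:step} and \eqref{eq:id},
\[
\Delta^{(k)}_j=E_j^2\big[(1-\rho)^2+2\rho\big(\varphi\sin\varphi-m(1-\cos\varphi)\big)\big].
\]
For $|\varphi|\le1$ we have $1-\cos\varphi\ge0.45\varphi^2$. We also have $\varphi\sin\varphi\ge1.83(1-\cos\varphi)$, since $\cot\frac12>1.83$. Therefore
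\[
\Delta_j^{(k)}\ge E_j^2\big[(1-\rho)^2+0.9\,\rho\,(1.83-m)\varphi^2\big].
\]
This proves the first claim. If $\beta_i,\beta_j\le0$, then $m\le1$, $\rho>1/2$ and $|1-\rho|\ge|\beta_i-\beta_j|$. The second claim now follows from \eqref{eq:D}.
\end{proof}

The next lemma is the core of the argument.

\begin{lem}\label{lem:inv}
Suppose that steps $0,\dots,k$ satisfy (T1) and (T2), and that $X^{(1)}\preceq\dots\preceq X^{(k+1)}$.
\begin{enumerate}
\item[(a)] At step $0$, all $m_j\le7/4$. At steps $1,\dots,k$, all $\beta_j\le0$.
\item[(b)] On each line, the value $M^{(l)}$ of $mE_iE_j$ at step $l\le k$ is nonincreasing in $l$, and $M^{(l)}\ge(V_i^{(l+1)}V_j^{(l+1)})^{1/2}$.
\item[(c)] On a forward line, $\beta_j\le\beta_i\le0$ at steps $0,\dots,k$.
\item[(d)] If these steps also satisfy (T3), then $t^{(k+1)}$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(a) On forward lines $\hat V_j\le\hat V_i\le1$ by \eqref{eq:line}. Hence $\hat V\le7/4$ everywhere, and $m=(\hat V_i+\hat V_j)/2\le7/4$ at step $0$. For $l\ge1$, the inequality $1+2\beta\le(1+\beta)^2$ gives
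\begin{equation}\label{eq:VE}
V_j^{(l+1)}\le V_j^{(l)}\le\big(E_j^{(l)}\big)^2 ,
\end{equation}
which means that $\beta_j\le0$.

(b) We have $2M^{(l)}=rV_i^{(l+1)}+V_j^{(l+1)}/r$, which gives the lower bound. Since $V^{(l+2)}\le V^{(l+1)}$, identity \eqref{eq:id} gives
\[
2M^{(l+1)}\le r\rho V_i^{(l+1)}+V_j^{(l+1)}/(r\rho)\le2M^{(l)} .
\]

(c) Put $V^{(0)}=1$. On a forward line, $V_i^{(l)}$ is nonincreasing from $l=0$ on, so $\beta_i\le0$. By \eqref{eq:line}, $V_i^{(l)}-V_j^{(l)}$ is nonnegative and nondecreasing. Hence $V_j^{(l)}/V_i^{(l)}$ is nonincreasing.

Suppose that this ratio is at most $r^2$ at step $l$, as it is for $l=0$. Then
\[
\frac{V_j^{(l+1)}}{V_i^{(l+1)}}=r^2\,\frac{1+2\beta_j}{1+2\beta_i}\le r^2,
\]
so $\beta_j\le\beta_i$. The function $(1+\beta)^2/(1+2\beta)$ decreases on $(-\frac12,0]$, so the displayed ratio is at most $(r\rho)^2$. This continues the induction.

(d) Fix a forward line and $\zeta\in K_j\setminus\{0\}$. Let $\psi=\arg(\bar z\zeta)$, $c=\cos\psi>0$ and $u=\cos(\vartheta+\psi)$. Condition \eqref{eq:adm} for this $\zeta$ reads $u\le c/r$. At step $l$ define
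\[
\gamma=\Re\big(e^{\ii\psi}(V_i^{(l+1)}-W_j^{(l+1)})\big)\big/M^{(l)} .
\]
The numerator is a fixed positive multiple of $\ip{S_j'^{(l+1)}}{\zeta}$, so it is nonnegative and nondecreasing in $l$. By (b), the same is true of $\gamma$. With $h=-\varphi\sin(\vartheta+\psi)$, equation \eqref{eq:step} gives
\begin{equation}\label{eq:gam}
m\gamma=c(1+2\beta_i)/r-mu-h .
\end{equation}
We propagate the two-sided bound
\begin{equation}\label{eq:invar}
-\gamma\le u\le c/r ,
\end{equation}
which holds at step $0$, where $u=c$ and $r=1$.

The next value of $u$ is $u_{\rm new}=u\cos\varphi+h(\sin\varphi)/\varphi$, where $(\sin\varphi)/\varphi$ means $1$ at $\varphi=0$. By (T3), $0\le\cos\varphi\le(\sin\varphi)/\varphi\le1$. Hence
\[
u_{\rm new}\le(u^++h)^+,\qquad -u_{\rm new}\le(u^--h)^+ .
\]
By (c) and (T2), $0<m\le1$. Using \eqref{eq:gam} and \eqref{eq:invar},
\begin{align*}
u^++h&=(1-m)u^++m(u^--\gamma)+\tfrac cr(1+2\beta_i)\\
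&\le\tfrac cr(1+\beta_i-\beta_j)\le\tfrac{c}{r\rho},\\
u^--h&=(1-m)u^-+m\gamma+mu^+-\tfrac cr(1+2\beta_i)\\
&\le\gamma+\tfrac cr(\beta_j-\beta_i)\le\gamma .
\end{align*}
In the first chain we used
\[
\rho(1+\beta_i-\beta_j)=1+\frac{\beta_j(\beta_i-\beta_j)}{1+\beta_i}\le1 .
\]
Thus $-\gamma\le u_{\rm new}\le c/(r\rho)$. As $\gamma$ is nondecreasing, \eqref{eq:invar} holds at all steps up to $k$. The upper bound after step $k$ is the assertion.
\end{proof}

\begin{lem}\label{lem:mono}
If steps $0,\dots,k$ pass, then $X^{(1)}\preceq\dots\preceq X^{(k+1)}$ and $t^{(k+1)}$ is admissible. If $t^{(k+1)}$ is also regular, then $X^{(k+1)}\preceq X^{(k+2)}$.
\end{lem}
\begin{proof}
We use induction on $k$. The chain is trivial for $k=0$, and otherwise follows from the case $k-1$. Admissibility is Lemma~\ref{lem:inv}(d). If $t^{(k+1)}$ is regular, Lemmas~\ref{lem:inv}(a) and~\ref{lem:imp} give
\begin{equation}\label{eq:prog}
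C_{t^{(k+1)}}\big(X^{(k+2)}-X^{(k+1)}\big)=\Delta^{(k)}\ge0,
\end{equation}
and Lemma~\ref{lem:comp}(a) applies.
\end{proof}

\subsection{Proof that all steps pass}
\begin{lem}\label{lem:nec}
If $\tilde X$ is a relaxed state, then every step passes and $X^{(k+1)}\preceq\tilde X$ for all $k\ge0$.
\end{lem}
\begin{proof}
Assume the assertion for the steps before $k$. Then $t^{(k)}$ is admissible, trivially for $k=0$ and by Lemma~\ref{lem:mono} otherwise.

\emph{Test (T1).} For $k=0$, see the Appendix. For $k\ge1$, the variation $\delta=\tilde X-X^{(k)}$ satisfies $\delta\succeq0$ and $C_{t^{(k)}}(\delta)\ge\Delta^{(k-1)}$. By Lemma~\ref{lem:imp}, we may apply Lemma~\ref{lem:comp}(b) with $t^\circ=t^{(k-1)}$. Hence $t^{(k)}$ is regular.

\emph{Test (T2).} Since $C_{t^{(k)}}(\tilde X-X^{(k+1)})\ge0$, Lemma~\ref{lem:comp}(a) gives $X^{(k+1)}\preceq\tilde X$. Hence $V^{(k+1)}\ge\tilde V>0$. By Lemma~\ref{lem:mono}, parts (a)--(c) of Lemma~\ref{lem:inv} now apply up to step $k$.

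\emph{Test (T3), forward line.} Let $S$, $L$ and $D$ refer to $X^{(k+1)}$. We have $L\ge0$, $S\in\hat S+K_j$ and $\tilde S-S\in K_j$. Therefore $\ip{S}{\tilde S-S}\ge0$, so $|S|\le|\tilde S|$. Also $\tilde L\le\tilde V_i$ by \eqref{eq:line}. From \eqref{eq:D}, \eqref{eq:flow} and Lemma~\ref{lem:inv}(c),
\[
E_i^2E_j^2\varphi^2\le D\le|z\tilde S|^2\le\tilde V_j\tilde L\le\tilde V_i\tilde V_j\le E_i^2E_j^2 .
\]

\emph{Test (T3), any other line.} Since $K_j$ is a half-line, $d=\Im W_j=\Im(\bar z_jS_j)$ has the same value in $X^{(1)},\dots,X^{(k+1)}$ and $\tilde X$. Changing the signs of $d$, $\vartheta$ and $\varphi$ if necessary, assume $0\le d\le1$. At step $l\le k$ put $\gamma=d/M^{(l)}$. By \eqref{eq:step},
\[
\varphi=m(\gamma-\sin\vartheta)/\cos\vartheta ,
\]
where $\cos\vartheta>0$ by (T1). By Lemma~\ref{lem:inv}(a) and (b), $\gamma$ is nondecreasing and at least $4d/7$. Moreover $\gamma\le1$, because $d\le|\tilde W_j|\le(\tilde V_i\tilde V_j)^{1/2}\le M^{(l)}$.

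Step $0$ has $\varphi=d$, so it satisfies (T3) and leads to $\vartheta=d$. At later steps $0<m\le1$, and we propagate the bound $0\le\vartheta\le\max(d,\arcsin\gamma)$.
\begin{itemize}
\item If $\sin\vartheta\le\gamma$, then $0\le\varphi\le(1-\sin\vartheta)/\cos\vartheta\le1$. Concavity of the sine gives $\vartheta+\varphi\le\arcsin\gamma$.
\item If $\sin\vartheta>\gamma$, then $\vartheta\le d\le1$. Hence $\sin\vartheta-\vartheta\cos\vartheta\le\vartheta^3/3\le\gamma$, which gives $-\vartheta\le\varphi<0$.
\end{itemize}
In both cases the bound persists and $|\varphi|\le1$.
\end{proof}

\subsection{Proof of convergence}
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:nec}. Under (iv) the steps tend to zero. So does the mismatch in \eqref{eq:lf}, which equals the Jacobian times the step. This gives (i).

Assume (iii). For $k\ge1$, the magnitudes $E_j^{(k)}$ are nonincreasing by Lemmas~\ref{lem:mono} and~\ref{lem:inv}(a). They are at least $2^{-N}$, because $|t_j^{(k)}|>1/2$. Thus they have positive limits, $\beta\to0$, and $V^{(k)}$ converges. Since a balanced state is an affine function of $V$, the states $X^{(k)}$ converge to a balanced state $X^*$.

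The ratios $t^{(k)}$ are bounded, so \eqref{eq:prog} gives $\Delta^{(k)}\to0$. Lemma~\ref{lem:imp} and \eqref{eq:D} then give $\varphi\to0$, and \eqref{eq:step} gives $X(v^{(k)})\to X^*$. Consequently the ratios $t_j^{(k)}$ converge, and so do the voltages, to a solution $v^*$ with nonzero entries. The angles converge too, as their increments tend to zero. This proves (iv).

Lemma~\ref{lem:nec} gives $V^*\ge\tilde V$ for every relaxed state, and \eqref{eq:mono} follows from \eqref{eq:VE}.

Finally, let $\tilde v$ be a solution whose ratio vector $\tilde t$ is regular, and put $\tilde X=X(\tilde v)$. Since $X^{(1)}\preceq\tilde X$ and $1-\tilde t_j=z_j\overline{\tilde S'_j}/\tilde V_i$, the vector $\tilde t$ is admissible. As $C_{\tilde t}(X^*-\tilde X)\ge0$, Lemma~\ref{lem:comp}(a) gives $V^*\le\tilde V$. Hence $V^*=\tilde V$, so $X^*=\tilde X$ and $v^*=\tilde v$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:p2}
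We first derive estimates on single lines. We then show that a dual certificate of infeasibility for $s(1-\varepsilon)$ would force the Newton steps to decay exponentially and also to stay bounded below.

Under the hypotheses, $\nu^2\le V_j^{(l)}\le V_i^{(l)}\le1$ for $1\le l\le2k+1$, and all magnitudes $E_j$ are at most $1$. On each line put $g=|z\hat S|>0$, $\tau^{(0)}=1$, and
\[
\tau^{(l)}=W_j^{(l)}/V_i^{(l)},\qquad\eta^{(l)}=|t^{(l)}-\tau^{(l+1)}| .
\]
By \eqref{eq:C2} and Proposition~\ref{prop:step}, $D^{(l+1)}=(V_i^{(l+1)}\eta^{(l)})^2$. Hence, for any $t$,
\begin{equation}\label{eq:Ct}
C_t(X^{(l+1)})_j=V_i^{(l+1)}\big(|t_j-\tau^{(l+1)}|^2-(\eta^{(l)})^2\big).
\end{equation}

\subsection{Estimates on a single line}
\begin{lem}\label{lem:est}
On every line:
\begin{enumerate}
\item[(a)] $\eta^{(l)}\le(1-\nu^2/6)\,\eta^{(l-1)}+|\tau^{(l+1)}-\tau^{(l)}|$ for $1\le l\le2k$.
\item[(b)] $\sum_{l=n}^{q}|\tau^{(l+1)}-\tau^{(l)}|^2\le|\tau^{(q+1)}-\tau^{(n)}|^2$ for $0\le n\le q\le2k$.
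\item[(c)] The state $X^{(2k+1)}$ satisfies $L\ge g^2/3$, $V_j<1$, $|zS'|\le\kappa g/\nu$ and $|1-\tau|\le\kappa g/\nu^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Lemmas~\ref{lem:imp} and~\ref{lem:inv}(c) give $\Delta^{(l-1)}\ge D^{(l)}/3$. By \eqref{eq:Ct} with $t=t^{(l)}$, this implies
\[
|t^{(l)}-\tau^{(l)}|^2\le(1-\nu^2/3)\,(\eta^{(l-1)})^2 .
\]
Now use the triangle inequality.

(b) We have $1-\overline{\tau^{(l)}}=\bar zy^{(l)}$, where $y^{(0)}=0$ and $y^{(l)}=S'^{(l)}/V_i^{(l)}$. The flow $S'^{(l)}$ starts at $\hat S$ and has increments in $K_j$, while $1/V_i^{(l)}$ is nondecreasing. So all increments of $y$ lie in the convex cone generated by $K_j$ and $\hat S$. As the line is forward, any two of them have a nonnegative inner product.

(c) Apply \eqref{eq:b} to $X^{(2)}-X^{(1)}$ with $t=t^{(1)}$. Taking $\zeta=z_j$ in \eqref{eq:adm} shows that $\Re t\le1$. Hence
\[
L^{(2k+1)}\ge L^{(2)}\ge\Delta^{(0)}\ge D^{(1)}/3=g^2/3 ,
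\]
and then $V_j<1$ by \eqref{eq:line}. Next, $D\ge0$ and $V_j\le V_i$, so \eqref{eq:flow} gives $|S'|/\sqrt{V_i}\le|S|/\sqrt{V_j}$. Induction from the leaves in \eqref{eq:bal} yields
\[
\frac{|S'_j|}{\sqrt{V_i}}\le\frac1\nu\sum_{l\in T_j}(|s_l|+b_l)\le\frac{\kappa|\hat S_j|}{\nu}.
\]
The last two bounds follow, since $|1-\tau|=|zS'|/V_i$.
\end{proof}

\subsection{Proof of the iteration bound}
The flat state $X^\flat=X(1,\dots,1)$ is balanced for $s(0)$. Hence the states
\[
Z^{(l)}=\varepsilon X^\flat+(1-\varepsilon)X^{(l)}
\]
belong to the affine space $\mathcal A$ of states balanced for $s(1-\varepsilon)$. The state $Z^{(1)}$ is lossless and has flows $(1-\varepsilon)\hat S$, so Theorem~\ref{thm:main} applies to $s(1-\varepsilon)$. It therefore suffices to find $X\in\mathcal A$ such that, for all $j$,
\[
\begin{bmatrix}V_i&\overline W_j\\ W_j&V_j\end{bmatrix}\text{ is positive definite},\qquad V_j>V_j^{(2k+1)} .
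\]

Suppose that there is no such state. We separate an affine set from an open convex cone. By completing the square, any linear functional that is nonnegative on positive definite $2\times2$ matrices can be written as $\mu_jC_t(X)_j+\mu'_jV_i$ with $\mu_j,\mu_j'\ge0$. So there are $t\in\mathbb C^N$ and nonnegative vectors $\mu,\mu',\mu''$, not all zero, with
\[
\sum_j\big[\mu_jC_t(X)_j+\mu_j'V_i+\mu_j''(V_j-V_j^{(2k+1)})\big]\le0
\]
for all $X\in\mathcal A$.

Take $X=Z^{(l+1)}$ with $0\le l\le2k$. The factors of $\mu'_j$ and $\mu''_j$ are positive, because $V_j^{(2k+1)}<1$. Hence $\mu\ne0$. With the seminorm $\|x\|^2=\sum_j\mu_j|x_j|^2$, we obtain
\begin{equation}\label{eq:dual}
\textstyle\sum_j\mu_jC_t(X^{(l+1)})_j\le-\varepsilon\|1-t\|^2 .
\end{equation}
Put $a_l=\|\eta^{(l)}\|^2$. By \eqref{eq:Ct},
\begin{equation}\label{eq:al}
\nu^2\|t-\tau^{(l+1)}\|^2+\varepsilon\|1-t\|^2\le a_l .
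\end{equation}

\emph{Upper bound on $a_k$.} For $0\le n<q\le2k$, Lemma~\ref{lem:est}(a) and Minkowski's inequality give
\begin{equation}\label{eq:mink}
\sum_{l=n}^qa_l\le\frac{36}{\nu^4}\Big(a_n+\sum_{l=n+1}^q\|\tau^{(l+1)}-\tau^{(l)}\|^2\Big).
\end{equation}
By Lemma~\ref{lem:est}(b) and \eqref{eq:al}, the inner sum is at most
\[
\|\tau^{(q+1)}-\tau^{(n+1)}\|^2\le2(a_n+a_q)/\nu^2 .
\]
Therefore $\sum_{l=n}^qa_l\le\Lambda(a_n+a_q)$, with $\Lambda=108/\nu^6$.

We finish with the standard hole-filling argument. The sums $\Sigma_R=\sum_{|l-k|\le R}a_l$ satisfy $\Sigma_R\le\Lambda(\Sigma_R-\Sigma_{R-1})$ for $1\le R\le k$. Hence $a_k\le(1-1/\Lambda)^k\Sigma_k$.

Now use \eqref{eq:mink} with $n=0$ and $q=2k$, noting that $\eta^{(0)}=|\tau^{(1)}-\tau^{(0)}|$. Lemma~\ref{lem:est}(b) and (c) give
\[
\Sigma_k\le36\nu^{-4}\|1-\tau^{(2k+1)}\|^2\le36\kappa^2\nu^{-8}\|g\|^2 .
\]
Since $\|g\|>0$, we conclude that
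\begin{equation}\label{eq:up}
a_k<36\kappa^2\nu^{-8}e^{-k/\Lambda}\|g\|^2 .
\end{equation}

\emph{Lower bound on $a_k$.} By \eqref{eq:C1} and Lemma~\ref{lem:est}(c),
\[
C_t(X^{(2k+1)})_j\ge g_j^2/3-2\kappa g_j|1-t_j|/\nu .
\]
With \eqref{eq:dual} and the Cauchy--Schwarz inequality, this gives $\|g\|\le(6\kappa/\nu)\|1-t\|$. By \eqref{eq:al},
\[
a_k\ge\varepsilon\nu^2\|g\|^2/(36\kappa^2).
\]
Comparison with \eqref{eq:up} yields $\varepsilon<(6\kappa)^4\nu^{-10}e^{-k/\Lambda}$, which contradicts \eqref{eq:k}. \hfill$\square$

\section{Numerical Illustration}\label{sec:num}
\subsection{Illustration of Main Theorem}
Consider the feeder $0$--$1$--$2$ with $z_1=0.1\ii$, $z_2=0.2+0.1\ii$, no shunts, $s_1=0$ and $s_2=-\lambda$. Both lines are forward. A solution exists exactly when $\lambda\le1/(0.4+0.4\sqrt2)\approx1.036$. The zero-load condition of \cite[Cor.~1]{Wang} covers $\lambda<0.884$.

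For $\lambda=1$ there are two solutions, with $|v_2|^2=0.4$ and $|v_2|^2=0.2$. Table~\ref{tab} shows the monotone approach to the first. For $\lambda=1.25$, steps $0$ and $1$ pass. Step $2$ has $\pi_1\approx-0.62$, which certifies that there is no solution.

\begin{table}[h]
\caption{Pivots and squared voltages for $\lambda=1$}\label{tab}
\centering
\begin{tabular}{ccccc}
\hline
Step $k$&$\pi_1$&$\pi_2$&$V_1^{(k+1)}$&$V_2^{(k+1)}$\\
\hline
0&1.000&1.000&1.000&0.600\\
1&0.951&0.592&0.947&0.459\\
2&0.804&0.397&0.929&0.411\\
3&0.703&0.316&0.925&0.401\\
limit&&&0.925&0.400\\
\hline
\end{tabular}
\end{table}

\subsection{Failure under extreme generation}\label{sec:fail}
Take a single line without shunt, with $\bar zs=2+\ii d$ and $d=\arccos(1/6)\approx1.403$. The load-flow problem reduces to $(V-2)^2+d^2=V$, which has positive roots because $d<3/2$. The first step gives $E=3$ and $\theta=-d$, so $2\Re t-1=0$ and the Jacobian is singular. The iteration thus breaks down although a solution exists. Here $K_1$ is a half-line, but the numerical bounds in Assumption~\ref{ass} are violated.

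\section{Conclusion}\label{sec:conc}
On radial networks that satisfy Assumption~\ref{ass}, the standard Newton--Raphson method is an exact solvability test, and it selects the highest-voltage solution. On consumer feeders it decides feasibility under a given voltage limit to accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations. In exact arithmetic, neither heavy load nor high $R/X$ ratios can make it miss a solution on such feeders.

The theorems do not cover meshed or unbalanced networks, $PV$ buses, shunts other than capacitors, or export through a subtree with mixed $R/X$ ratios. How far they extend in these directions remains open.

\appendices
\section{Regularity of the Flat Start}
Let $t=(1,\dots,1)$ and $x_j=\Im z_j$. Equations \eqref{eq:pi} and \eqref{eq:B} give $B_j=\ii h_j$, where
\[
h_j=b_j+\sum_{l\text{ child of }j}h_l/\pi_l,\qquad\pi_j=1-2x_jh_j .
\]
We show from the leaves that $y_j=2\chi_jh_j$ satisfies
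\[
0\le y_j\le2\textstyle\sum_{l\in T_j}b_l\chi_l .
\]
If this holds for $j$, then $y_j<1$ by \eqref{eq:shunt}, so $\pi_j\ge1-y_j>0$. The contribution of $j$ to $y_i$ is
\[
\frac{2\chi_ih_j}{\pi_j}=\frac{y_j-2x_jh_j}{1-2x_jh_j}\in[0,y_j].
\]
Summing over the children of $i$ and adding $2\chi_ib_i$ gives the bound for $i$. Hence all pivots are positive.

\end{document}
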